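\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
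\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\newcommand{\step}[2]{\par\smallskip\noindent\fbox{\scshape Step #1.} \emph{#2}}

\begin{document}

\title{An elementary proof of generic vanishing in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generic vanishing theorem of Hacon and Patakfalvi for Cartier modules on abelian varieties. Its cohomological input is Serre vanishing and Serre duality, and its main step is an exchange of two direct limits. We also recover the applications to the singularities of theta and pluri-theta divisors.
\end{abstract}

\maketitle
\tableofcontents

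\section{Introduction}

Generic vanishing theorems describe how the cohomology of a sheaf on an abelian variety changes when the sheaf is twisted by numerically trivial line bundles. In characteristic $p>0$ the sheaves to consider are the Cartier modules, and the basic theorem about them is \cite[Thm 1.1]{HP22}. The existing treatments pass through the Fourier--Mukai transform on derived categories. The purpose of this article is to prove the whole theorem by a direct argument with modules over the coordinate ring of an affine open subset of the dual abelian variety.

\subsection{Generic vanishing theorems}

\subsubsection{Characteristic zero background}
Let $X$ be a complex projective manifold of maximal Albanese dimension. By \cite{GL87,GL91}, the line bundles $P\in\Pic^0(X)$ with $H^i(X,\omega_X\otimes P)\neq0$ form a finite union of translates of abelian subvarieties of codimension at least $i$. Hacon \cite{Hac04} showed that the codimension estimate follows from a vanishing theorem for twists by certain ample vector bundles, namely the duals of the Fourier--Mukai transforms of ample line bundles. Pareschi and Popa \cite{PP11} developed this into a general theory.

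\subsubsection{Positive characteristic background}
The naive analog is false in characteristic $p>0$ \cite{HK15}. Hacon and Patakfalvi \cite{HP16} found a substitute: for a Cartier module $F^s_*\Omega_0\to\Omega_0$, the homotopy colimit of the Fourier--Mukai transforms of the duals of the $F^{es}_*\Omega_0$ is a sheaf. Watson and Zhang \cite{WZ14} drew consequences for supports at scheme theoretic points. In \cite{HP22}, Hacon and Patakfalvi deduced Theorem \ref{thm:GV} below from \cite{HP16}, using nilpotent systems in the derived category, Mukai's inversion theorem and local duality. Baudin \cite{Bau25} has since simplified and refined the theory. His account is built on the symmetric Fourier--Mukai transform and on $V$-modules, and it keeps essentially the original proof of the result of \cite{HP16}.

\subsection{Generic vanishing type results}
We fix an algebraically closed field $k$ of characteristic $p>0$. See Section \ref{sec:prelim} for the rest of the notation.

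\begin{theorem}[{\cite[Thm 1.1]{HP22}}]\label{thm:GV}
Let $F^s_*\Omega_0\to\Omega_0$ be a Cartier module on an abelian variety $A$ over $k$. Put $q=p^s$, $\Omega_e=F^{es}_*\Omega_0$ and, for $e\gg0$,
\[
\tilde\Lambda_0=\im\Big(\sH^0R\hat S\big(D_A(\Omega_0)\big)\to\sH^0R\hat S\big(D_A(\Omega_e)\big)\Big).
\]
There are closed subsets $W^i\subseteq\hat A$, for $i\geq0$, with the following properties.
\begin{enumerate}
\item\label{GV:codim} {\scshape codimension:} $\codim W^i\geq i$.
\item\label{GV:zero} {\scshape vanishing:} for some $t>0$, the map $H^i(A,\sP_y\otimes\Omega_t)\to H^i(A,\sP_y\otimes\Omega_0)$ is zero for all $i$ and all closed points $y\notin W^i$.
\item\label{GV:nonzero} {\scshape non-vanishing:} $\varprojlim_eH^i(A,\sP_y\otimes\Omega_e)\neq0$ at a very general closed point $y$ of any codimension $i$ component of $W^i$.
\item\label{GV:torsion} {\scshape torsion property:} if $A$ has no supersingular factors, then the codimension $i$ components of $W^i$ are torsion translates of abelian subvarieties.
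\item\label{GV:limit} {\scshape full limit versions:} $\varprojlim_eH^i(A,\sP_y\otimes\Omega_e)$ is zero at every closed point outside $\bigcup_j[q^j]^{-1}W^i$. It is non-zero at a very general closed point of any codimension $i$ component of any $[q^j]^{-1}W^i$.
\item\label{GV:depth} {\scshape connection to Fourier--Mukai transforms:} every scheme theoretic point $y\in W^i\setminus\bigcup_{r>i}W^r$ satisfies
\[
i=\codim y-\depth_{\sO_{\hat A,-y}}\tilde\Lambda_{0,-y},
\]
and $H^0(A,\sP_y\otimes\Omega_0)\neq0$ for every closed point $y$ with $-y\in\Supp\tilde\Lambda_0$. As $i$ varies, the codimension $i$ components of $W^i$ are exactly the closures of the associated points of $(-1_{\hat A})^*\tilde\Lambda_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the arXiv version of \cite[Thm 1.1]{HP22}, point \eqref{GV:depth} is printed with a plus sign before the depth and with $y$ in place of $-y$. These are misprints, as one sees by taking $\Omega_0=k(0)$, and $\Omega_0=\sP_z$ with $(q-1)z=0\neq2z$, respectively. The version above is the one proved in \cite[Notation 4.5 and Cor 4.8]{HP22}.
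\end{remark}

The proof takes up Sections \ref{sec:Tor} and \ref{sec:loci}. It differs from the earlier ones in three places.
\begin{itemize}
\item Over the complement $U$ of an ample divisor $D\subseteq\hat A$, the functions on $U$ form the direct limit of the $\sO_{\hat A}(nD)$. Exchanging this limit with the limit over $e$ reduces the theorem of \cite{HP16} to Serre vanishing in one line, see \eqref{eq:swap}. No spectral sequence or global generation argument is needed.
\item The universal property of $\Tor$ replaces the factorization results for direct systems of complexes in \cite[Sec 3]{HP22}.
\item The uniform integer $t$, the passage to very general points and the stability under $[q]$ all come from the constructibility of the rank of $H^i(\sP_y\otimes\Omega_e)\to H^i(\sP_y\otimes\Omega_0)$, together with the projection formula.
\end{itemize}
As a result, we do not use Mukai's equivalence, Grothendieck duality, local duality, homotopy limits, the Verschiebung or $V$-modules. Derived categories appear only to translate the definition of $\tilde\Lambda_0$. As in \cite{HP22}, the last line of the proof of \eqref{GV:torsion} is a theorem of Pink and Roessler. The argument also gives smaller loci for which non-vanishing holds on every component, see Remark \ref{rem:all}.

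Several ingredients are taken from earlier work. The bundles of Lemma \ref{lem:Serre} are those of \cite{Hac04}, and the lemma is a form of \cite[Lem 3.1.2]{HP16}, which we reprove. The sheaf $\tilde\Lambda_0$, the sets $W^i$ and the use of periodic associated points come from \cite{HP22}. Cohomology is expressed through $\Tor$ of the Fourier--Mukai transform in \cite{Bau25}. Loci related to those of Section \ref{sec:loci} appear in \cite{HP16,WZ14}.

The following statement also has a short proof in this setting.

\begin{theorem}[{cf.\ \cite[Thm 1.4]{HP22}}]\label{thm:top}
Let $B\subseteq\hat A$ be an abelian subvariety of codimension $j$, and let $\pi\colon A\to\hat B$ be dual to the inclusion. If a torsion translate of $B$ is a component of $W^j$, then $R^j\pi_*(Q\otimes\Omega_0)\neq0$ for some $Q\in\Pic^0(A)$.
\end{theorem}

\subsection{Geometry of pluri-theta divisors}
The main applications of Theorem \ref{thm:GV} are analogs of results of Ein and Lazarsfeld \cite{EL97}. We include their proofs to show that they need no further machinery. The geometric part of these proofs follows \cite{Wat16,HP22}.

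\begin{theorem}[{\cite{Wat16}, \cite[Thms 1.7 and 1.11]{HP22}}]\label{thm:theta}
Let $(A,X)$ be a principally polarized abelian variety over $k$ without supersingular factors, and assume that $X$ is irreducible.
\begin{enumerate}
\item\label{theta:one} $X$ is strongly $F$-regular.
\item\label{theta:pluri} If $p\nmid m$, $D\in|mX|$ and $\lfloor D/m\rfloor=0$, then $(A,D/m)$ is strongly (equivalently, purely) $F$-regular. Hence it is klt, and $\mult_PD\leq m\codim P$ for every point $P\in A$.
\end{enumerate}
\end{theorem}

\subsection{Structure of the article}
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and lists the standard results that we use.
\item Section \ref{sec:Tor} identifies the limit of the dual cohomology groups with a $\Tor$ group.
\item Section \ref{sec:loci} completes the proof of Theorem \ref{thm:GV}.
\item Sections \ref{sec:top} and \ref{sec:theta} contain the proofs of Theorems \ref{thm:top} and \ref{thm:theta}.
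\end{itemize}

\section{Preliminaries and notation}\label{sec:prelim}

\begin{itemize}
\item $A$ is an abelian variety of dimension $g$, with dual $\hat A$ and normalized Poincar\'e bundle $\sP$ on $A\times\hat A$. The projections are $\pr_A$ and $\pr_{\hat A}$. We fix an isomorphism $\omega_A\cong\sO_A$.
\item $R\hat S(-)=R\pr_{\hat A,*}(\pr_A^*(-)\otimes\sP)$ and $D_A(-)=R\sH om(-,\sO_A[g])$.
\item $F$ is the absolute Frobenius. A \emph{Cartier module} is a coherent sheaf $\Omega_0$ with a homomorphism $F^s_*\Omega_0\to\Omega_0$, where $s>0$. The push-forwards of this map make the $\Omega_e=F^{es}_*\Omega_0$ an inverse system. We put $q=p^s$.
\item Points are scheme theoretic unless they are called closed, and $ny$ is the image of $y$ under $[n]$. \emph{Very general} means outside a countable union of proper closed subsets.
\item For $y\in\hat A$, we put $A_y=A\times\Spec k(y)$, $\sP_y=\sP|_{A_y}$ and
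\[
H^i_e(y)=H^i(A_y,\sP_y\otimes\Omega_e),
\]
where the pullback of $\Omega_e$ to $A_y$ is understood. These form an inverse system of finite dimensional $k(y)$-vector spaces.
\end{itemize}

\subsection{Homological algebra}\label{sec:hom}
Let $\sF$ be a coherent sheaf on $A$. The functors $\Ext^n_A(\sF,-)$ commute with filtered direct limits of quasi-coherent sheaves. For $n>g$ they vanish on coherent sheaves by Serre duality, hence on all quasi-coherent sheaves. If $f\colon Y\to A$ is flat and affine and $\sG$ is quasi-coherent on $Y$, then $\Ext^n_Y(f^*\sF,\sG)=\Ext^n_A(\sF,f_*\sG)$.

Let $T_\bullet$ be a homological $\delta$-functor on the modules over a ring, such that $T_i$ vanishes on free modules for $i>0$. Then $T_\bullet$ is \emph{universal}: for any homological $\delta$-functor $T'_\bullet$, each natural transformation $T'_0\to T_0$ extends uniquely to a morphism $T'_\bullet\to T_\bullet$ \cite[Thm 2.4.7 and Exc 2.4.5]{Wei94}. This applies in particular to $\Tor_\bullet(M,-)$.

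\subsection{Invariant subvarieties}
The next theorem is the special case of \cite[Thm 3.1]{PR04} in which the isogeny is $[p^n]$; see also \cite[Thm 2.3.6]{HP16}. Recall that $\hat A$ is isogenous to $A$.

\begin{theorem}[Pink--Roessler]\label{thm:PR}
Assume that $A$ has no supersingular factors. If $Z\subseteq\hat A$ is closed and irreducible, and $p^nZ=Z$ for some $n>0$, then $Z$ is a torsion translate of an abelian subvariety.
\end{theorem}

\section{Frobenius stable cohomology as a Tor group}\label{sec:Tor}

From here through Section \ref{sec:top}, we fix a Cartier module $\Omega_0$ on $A$.

\begin{lemma}\label{lem:Serre}
Let $L$ be an ample line bundle on $\hat A$, and set $\sE_L=\pr_{A,*}(\sP^{-1}\otimes\pr_{\hat A}^*L)$. Then $\Ext_A^{g-i}(\Omega_e,\sE_L)=0$ for $i>0$ and $e\gg0$.
\end{lemma}

\begin{proof}
We first recall a computation from \cite{Muk81}. Let $\phi\colon\hat A\to A$ be the negative of the polarization defined by $L$, and let $\mu$ be the addition of $\hat A$. Then $(\phi\times\id)^*\sP^{-1}\cong\mu^*L\otimes\pr_1^*L^{-1}\otimes\pr_2^*L^{-1}$. Since $(\pr_1,\mu)$ is an automorphism of $\hat A\times\hat A$, flat base change gives
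\[
\phi^*\sE_L\cong L^{-1}\otimes\pr_{1,*}\mu^*L\cong L^{-1}\otimes_kH^0(\hat A,L).
\]
So $\sE_L$ is locally free, and its dual $E$ satisfies $\phi^*E\cong L^{\oplus h}$ with $h=h^0(L)$. By Serre duality and the projection formula, $\Ext_A^{g-i}(\Omega_e,\sE_L)$ is dual to $H^i(A,\Omega_0\otimes F^{es,*}E)$.

We show by descending induction on $i>0$ that $H^i(A,\sG\otimes F^{n,*}E)=0$ for every coherent $\sG$ and $n\gg0$ (compare \cite[Exc III.5.7]{Har77}). This is clear for $i>g$. As $\sO_A\to\phi_*\sO_{\hat A}$ is locally split, evaluation at $1$ is a surjection $\sH om(\phi_*\sO_{\hat A},\sG)\to\sG$. Its source is $\phi_*\sG'$ for a coherent sheaf $\sG'$ on $\hat A$. If $\sK$ is its kernel, we get an exact sequence
\[
H^i\big(\hat A,\sG'\otimes L^{p^n}\big)^{\oplus h}\to H^i(A,\sG\otimes F^{n,*}E)\to H^{i+1}(A,\sK\otimes F^{n,*}E).
\]
For $n\gg0$, the first term is zero by Serre vanishing and the last one by induction.
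\end{proof}

\begin{notation}\label{not:M}
Let $\sM_e$ be the relative Ext sheaf on $\hat A$ whose sections over an affine open set $U$ are $\Ext^g_{A\times U}(\pr_A^*\Omega_e,\sP^{-1})$. It is coherent because $A$ is proper. Set
\[
\sM=\varinjlim_e\sM_e,\qquad\tM=\im(\sM_0\to\sM).
\]
We have $\pr_A^*D_A(\Omega_e)\otimes\sP\cong R\sH om(\pr_A^*\Omega_e,\sP)[g]$ and $(\id\times(-1_{\hat A}))^*\sP\cong\sP^{-1}$. Hence $\sM_e\cong(-1_{\hat A})^*\sH^0R\hat S(D_A(\Omega_e))$, compatibly with the transition maps. Since the kernels of $\sM_0\to\sM_e$ stabilize,
\begin{equation}\label{eq:translate}
\tM\cong(-1_{\hat A})^*\tilde\Lambda_0.
\end{equation}
\end{notation}

\begin{proposition}\label{prop:Tor}
Let $U=\Spec R$ be the complement of an effective ample divisor $D\subseteq\hat A$, and let $M_e$, $M$, $\widetilde M$ be the sections of $\sM_e$, $\sM$, $\tM$ over $U$. For an $R$-module $N$, set
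\[
T^e_i(N)=\Ext^{g-i}_{A\times U}\big(\pr_A^*\Omega_e,\sP^{-1}\otimes_RN\big),\qquad T_i(N)=\varinjlim_eT^e_i(N).
\]
Then, for every integer $i$:
\begin{enumerate}
\item $T^e_0(N)\cong M_e\otimes_RN$,
\item $T_i(N)\cong\Tor^R_i(M,N)$, and
\item the natural map $T^0_i(N)\to T_i(N)$ factors through $\Tor_i^R(\widetilde M,N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{Degree zero.}
The projection $f\colon A\times U\to A$ is flat and affine, and $A\times U$ is flat over $U$. Therefore $\Phi(N)=f_*(\sP^{-1}\otimes_RN)$ is an exact functor, and
\[
T_i^e(N)=\Ext_A^{g-i}\big(\Omega_e,\Phi(N)\big).
\]
By \S\ref{sec:hom}, the $T^e_i$ vanish for $i<0$ and form an $R$-linear homological $\delta$-functor which commutes with direct sums. In particular $T^e_0$ is right exact. Using a free presentation of $N$, we see that the natural map $T_0^e(R)\otimes_RN\to T_0^e(N)$ is an isomorphism. This is (1).

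\step{2}{Exchanging the limits.}
By Step 1, $T_\bullet$ is a homological $\delta$-functor which commutes with direct sums, and $T_0=M\otimes_R-$. As $U=\hat A\setminus D$, we have $\Phi(R)=\varinjlim_{n>0}\sE_{\sO(nD)}$. So for $i>0$, Lemma \ref{lem:Serre} gives
\begin{equation}\label{eq:swap}
T_i(R)=\varinjlim_e\varinjlim_n\Ext_A^{g-i}\big(\Omega_e,\sE_{\sO(nD)}\big)
=\varinjlim_n\varinjlim_e\Ext_A^{g-i}\big(\Omega_e,\sE_{\sO(nD)}\big)=0.
\end{equation}
Thus $T_\bullet$ and $\Tor^R_\bullet(M,-)$ are both universal, and they agree in degree zero. This proves (2).

\step{3}{The factorization.}
By the universality of $\Tor$, the map $M_0\otimes_R-\to\widetilde M\otimes_R-$ extends to a morphism $T^0_\bullet\to\Tor^R_\bullet(\widetilde M,-)$. Compose it with $\Tor^R_\bullet(\widetilde M,-)\to\Tor^R_\bullet(M,-)\cong T_\bullet$. The result agrees with the natural morphism $T^0_\bullet\to T_\bullet$ in degree zero, and so in all degrees by uniqueness. This is (3).
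\end{proof}

\begin{corollary}\label{cor:point}
Let $y\in\hat A$.
\begin{enumerate}
\item\label{point:supp} If $\tM_y\neq0$, then $H^0_0(y)\neq0$.
\item\label{point:zero} If $\Tor_i^{\sO_{\hat A,y}}(\tM_y,k(y))=0$, then $H^i_e(y)\to H^i_0(y)$ is zero for $e\gg0$.
\item\label{point:ass} If $y$ is an associated point of $\sM$ of codimension $i$, then $\varprojlim_eH^i_e(y)\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:Tor} with $y\in U$ and $N=k(y)$. The sheaf $\Phi(k(y))$ is the push-forward of $\sP_y^{-1}$ by the flat affine morphism $A_y\to A$. By Serre duality on $A_y$,
\[
T^e_i(k(y))=\Ext^{g-i}_{A_y}(\Omega_e,\sP_y^{-1})\cong H^i_e(y)^\vee,
\]
compatibly with the transition maps. In particular $\sM_0\otimes k(y)\cong H^0_0(y)^\vee$, which gives \eqref{point:supp} because $\tM$ is a quotient of $\sM_0$. In case \eqref{point:zero}, the finite dimensional space $H^i_0(y)^\vee$ maps to zero in $\varinjlim_eH^i_e(y)^\vee$, hence it maps to zero at a finite stage.

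In case \eqref{point:ass}, the ring $\sO_{\hat A,y}$ is regular of dimension $i$. So $\Tor_{i+1}$ vanishes over it, and $\Tor_i(k(y),k(y))\neq0$. An embedding $k(y)\hookrightarrow\sM_y$ therefore yields
\[
0\neq\Tor_i(k(y),k(y))\hookrightarrow\Tor_i(\sM_y,k(y))\cong\varinjlim_eH^i_e(y)^\vee.
\]
The dual of the last space is $\varprojlim_eH^i_e(y)$.
\end{proof}

\section{Frobenius stable cohomology support loci}\label{sec:loci}

\begin{notation}
We consider the following sets of points of $\hat A$:
\begin{itemize}
\item $C^i=\{\,y\mid H^i_e(y)\to H^i_0(y)\text{ is non-zero for every }e\,\}$, and its closure $S^i$,
\item $W^i_F=\{\,y\mid\varprojlim_eH^i_e(y)\neq0\,\}$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem:loci}
These sets have the following properties.
\begin{enumerate}
\item\label{loci:uniform} The generic points of $S^i$ lie in $C^i$. There is $t>0$ such that $H^i_t(y)\to H^i_0(y)$ is zero for all $i$ and all $y\notin S^i$.
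\item\label{loci:q} We have $qC^i\subseteq C^i$, and $y\in W^i_F$ if and only if $q^jy\in C^i$ for all $j\gg0$. In particular, $C^i\subseteq W^i_F=[q]^{-1}W^i_F$.
\item\label{loci:general} If the generic point of an irreducible closed subset $Z$ lies in $W^i_F$, then so does a very general point of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
All groups vanish for $i>g$, so we may treat each $i$ separately. For $e\geq j$, let $C_{j,e}$ be the set of points where $H^i_e(y)\to H^i_j(y)$ is non-zero.

The set $C_{j,e}$ is constructible. Indeed, let $Z\subseteq\hat A$ be an integral closed subscheme, and restrict $\sP\otimes\pr_A^*\Omega_e$ and $\sP\otimes\pr_A^*\Omega_j$ to $A\times Z$. These sheaves are flat over $Z$. On a dense open subset of $Z$, all their higher direct images are locally free, and so is the cokernel of the map between the $i$-th ones. There cohomology commutes with base change, and $H^i_e(y)\to H^i_j(y)$ has constant rank. Now use Noetherian induction.

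For a closed point $y$, the projection formula gives $\sP_y\otimes F^s_*\sG\cong F^s_*(\sP_{qy}\otimes\sG)$, naturally in $\sG$. Constructible sets are determined by their closed points, so
\begin{equation}\label{eq:shift}
C_{j+1,e+1}=[q]^{-1}C_{j,e}.
\end{equation}

\eqref{loci:uniform} The sets $C_{0,e}$ decrease, so their closures are all equal for $e\geq t$, for some $t>0$. A constructible set contains the generic points of its closure. Hence the generic points of $\overline{C_{0,t}}$ lie in $\bigcap_eC_{0,e}=C^i$, and $\overline{C_{0,t}}=S^i$.

\eqref{loci:q} We have $C_{0,e+1}\subseteq C_{1,e+1}=[q]^{-1}C_{0,e}$, so $qC^i\subseteq C^i$. In an inverse system of finite dimensional spaces the images stabilize, and the stable images map onto one another. Therefore, by \eqref{eq:shift},
\[
W^i_F=\bigcup_j\bigcap_{e\geq j}C_{j,e}=\bigcup_j\,[q^j]^{-1}C^i,
\]
and the last union is increasing.

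\eqref{loci:general} For some $j$, each of the countably many constructible sets $C_{j,e}$ with $e\geq j$ contains the generic point of $Z$, and hence a dense open subset of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GV}]
Write $\pd$ for projective dimension, with $\pd0=-\infty$, and define the closed sets
\[
W^i=\big\{\,y\in\hat A\ \big|\ \pd\tM_y\geq i\,\big\}=\bigcup_{r\geq i}\Supp\sE xt^r(\tM,\sO_{\hat A}).
\]
On $\Supp\tM$, the Auslander--Buchsbaum formula reads $\pd\tM_y=\codim y-\depth\tM_y$. This gives \eqref{GV:codim}. It also shows that the codimension $i$ points of $W^i$ are exactly the codimension $i$ associated points of $\tM$. Together with \eqref{eq:translate} and Corollary \ref{cor:point}\eqref{point:supp}, it gives all of \eqref{GV:depth}.

By Corollary \ref{cor:point}\eqref{point:zero} we have $C^i\subseteq W^i$. Taking closures and using Lemma \ref{lem:loci}\eqref{loci:q}, we get
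\begin{equation}\label{eq:inclusions}
S^i\subseteq W^i\qquad\text{and}\qquad W^i_F\subseteq\bigcup_j\,[q^j]^{-1}W^i.
\end{equation}
The first inclusion and Lemma \ref{lem:loci}\eqref{loci:uniform} prove \eqref{GV:zero}. The second inclusion is the vanishing part of \eqref{GV:limit}.

Let $\eta$ be the generic point of a codimension $i$ component of $[q^j]^{-1}W^i$. Then $q^j\eta$ is a codimension $i$ point of $W^i$, so it is an associated point of $\tM\subseteq\sM$. By Corollary \ref{cor:point}\eqref{point:ass} it lies in $W^i_F$, and by Lemma \ref{lem:loci}\eqref{loci:q} so does $\eta$. Lemma \ref{lem:loci}\eqref{loci:general} now gives the rest of \eqref{GV:limit}, and \eqref{GV:nonzero} is the case $j=0$.

Finally, let $Z$ be a codimension $i$ component of $W^i$, with generic point $\eta$. We have just seen that $\eta\in W^i_F$, so $q^j\eta\in C^i\subseteq W^i$ for all $j\gg0$. As $W^i$ has only finitely many points of codimension $i$, we have $q^{j+r}Z=q^jZ$ for some $j$ and some $r>0$. If $A$ has no supersingular factors, then by Theorem \ref{thm:PR} the set $q^jZ$ is a torsion translate of an abelian subvariety $B$. Its preimage under $[q^j]$ is a finite union of torsion translates of $B$, and $Z$ is one of them because $\dim Z=\dim B$. This proves \eqref{GV:torsion}.
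\end{proof}

\begin{remark}\label{rem:all}
It is asked in \cite[Rem 1.3]{HP22} whether Theorem \ref{thm:GV} has a version with non-vanishing on all components. The smaller loci $S^i$ provide one. By \eqref{eq:inclusions} and Lemma \ref{lem:loci}, points \eqref{GV:codim}--\eqref{GV:limit} hold with $S^i$ in place of $W^i$. Moreover, as $[q^j]$ is flat, it sends every generic point of $[q^j]^{-1}S^i$ to a generic point of $S^i$, which lies in $C^i$. So the non-vanishing in \eqref{GV:nonzero} and \eqref{GV:limit} then holds at very general points of \emph{every} component, whatever its codimension. We do not claim \eqref{GV:depth} for the $S^i$.
\end{remark}

\section{Maximal dimensional components of the support loci}\label{sec:top}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $b+B$ be the given component, with $b$ torsion. We only use that its generic point lies in $W^j_F$. By Lemma \ref{lem:loci}\eqref{loci:q} we may replace $b$ by $q^nb$, and so assume that its order is prime to $p$. Replacing the structure map by an iterate does not change $W^j_F$, so we may also assume that $qb=b$. Then $Q=\sP_b$ satisfies $F^{s,*}Q\cong Q$. By the projection formula, $Q\otimes\Omega_0$ is a Cartier module with inverse system $(Q\otimes\Omega_e)_e$. Passing to this module, we may assume that $b=0$, and we have to prove that $R^j\pi_*\Omega_0\neq0$.

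Let $\xi$ be the generic point of $B$ and $\sP'$ the Poincar\'e bundle on $\hat B\times B$. Then $\sP_\xi$ is the pullback of $\sP'_\xi$. Each $R^c\pi_*\Omega_0$ is a Cartier module on $\hat B$, and we have an inverse system of Leray spectral sequences
\[
H^a\big(\hat B_\xi,\sP'_\xi\otimes F^{es}_*R^c\pi_*\Omega_0\big)\Longrightarrow H^{a+c}_e(\xi).
\]
All terms are finite dimensional over $k(\xi)$, so the inverse limit is again a convergent spectral sequence. Apply \eqref{eq:inclusions} and Theorem \ref{thm:GV}\eqref{GV:codim} to $R^c\pi_*\Omega_0$. Since $\xi$ has codimension zero in $B$, the terms with $a>0$ vanish in the limit. As $\varprojlim_eH^j_e(\xi)\neq0$, the term with $(a,c)=(0,j)$ is non-zero.
\end{proof}

\begin{proposition}\label{prop:exists}
Assume that $A$ has no supersingular factors, that $\Omega_0\neq0$, and that $F^s_*\Omega_0\to\Omega_0$ is surjective. Then there is a translate $b+B$ of an abelian subvariety of $\hat A$ such that, with $j$ and $\pi$ as in Theorem \ref{thm:top},
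\begin{enumerate}
\item $H^0(A,\sP_y\otimes\Omega_0)\neq0$ for every closed point $y\in b+B$, and
\item $R^j\pi_*(Q\otimes\Omega_0)\neq0$ for some $Q\in\Pic^0(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorems \ref{thm:GV} and \ref{thm:top}, the closure of any associated point of $\tM$ will do. So we must exclude $\tM=0$. In that case all the $W^i_F$ are empty by \eqref{eq:inclusions}. By Corollary \ref{cor:point}\eqref{point:ass}, $\sM$ then has no associated points, that is, $\sM=0$.

Choose a closed point $x\in\Supp\Omega_0$, and put $\sL=\sP^{-1}\otimes\pr_{\hat A}^*(\sP|_{x\times\hat A})$. If $U$ is the complement of an effective ample divisor, then Proposition \ref{prop:Tor} gives
\[
\varinjlim_e\Ext^n_{A\times U}(\pr_A^*\Omega_e,\sL)=0\qquad\text{for all }n.
\]
Such open sets cover $\hat A$ and are closed under finite intersections. By Mayer--Vietoris, the same vanishing holds for $U=\hat A$. By \cite[\S13]{Mum70}, the only non-zero higher direct image of $\sL$ on $A$ is $R^g\pr_{A,*}\sL\cong k(x)$. Taking $n=g$, we find $\varinjlim_e\Hom(\Omega_e,k(x))=0$. This is impossible, as the first term is non-zero and the transition maps are injective.
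\end{proof}

\section{Proof of Theorem \ref{thm:theta}}\label{sec:theta}

Let $(A,X)$ be as in Theorem \ref{thm:theta}, and put $L=\sO_A(X)$. Since $\chi(L)=1$, the irreducible divisor $X$ is reduced. The next lemma is the geometric argument of \cite[Sec 7]{HP22}.

\begin{lemma}\label{lem:geometry}
Let $\sI$ be the ideal of a non-empty closed subscheme $Z\subseteq A$ of codimension at least $2$. Let $b+B$ be a translate of an abelian subvariety of $\hat A$, with $j$ and $\pi$ as in Theorem \ref{thm:top}. If $H^0(A,\sP_y\otimes\sI\otimes L)\neq0$ for every closed point $y\in b+B$, then $R^j\pi_*(Q\otimes\sI\otimes L)=0$ for every $Q\in\Pic^0(A)$.
\end{lemma}

\begin{proof}
Identify $A$ with $\hat A$ by the polarization, so that $X-y$ is the only member of $|\sP_y\otimes L|$. The hypothesis then gives $Z+b+B\subseteq X$. In particular $B\neq A$, so $j>0$. The map $\pi|_B\colon B\to\hat B$ is the polarization defined by $L|_B$, hence it is finite.

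The fibers of $\pi$ are translates of an abelian variety, on which $Q\otimes L$ is ample. So $R^j\pi_*(Q\otimes L)=0$. If the conclusion fails, then $R^{j-1}\pi_*\big((Q\otimes L)|_Z\big)\neq0$. Hence some fiber of $\pi$ contains an irreducible closed subset $Z_0\subseteq Z$ of dimension at least $j-1$. As $\pi|_B$ is finite, the subset $Z_0+b+B$ of $X$ has dimension at least $(j-1)+(g-j)=g-1$, so it equals $X$. Thus the ample divisor $X$ is invariant under translation by $B$, which forces $B=0$. But then $\dim Z_0=g-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
We use two standard properties of the test ideal $\tau$ \cite{ST12}. It is trivial exactly at the strongly $F$-regular points, and the relevant Frobenius trace, displayed below in each case, maps it onto itself.

\eqref{theta:one} Let $\tau$ be the test ideal of the integral Gorenstein variety $X$, and suppose that $\tau\neq\sO_X$. The trace
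\[
F_*(\tau\otimes\omega_X)\twoheadrightarrow\tau\otimes\omega_X
\]
makes $\Omega_0=\tau\otimes\omega_X$ a non-zero Cartier module on $A$. The preimage $\sI\subseteq\sO_A$ of $\tau$ defines a non-empty subscheme supported in the singular locus of $X$, so of codimension at least $2$ in $A$. Since $\omega_X\cong L|_X$, we have an exact sequence
\begin{equation}\label{eq:adjoint}
0\to\sO_A\to\sI\otimes L\to\Omega_0\to0.
\end{equation}
Take $b+B$ and $Q$ from Proposition \ref{prop:exists}. We have $B\neq0$, because $H^g(A,Q\otimes\Omega_0)=0$ for dimension reasons. For closed points $y\neq0$ we have $H^1(A,\sP_y)=0$. So \eqref{eq:adjoint} shows that $H^0(A,\sP_y\otimes\sI\otimes L)\neq0$ for all non-zero closed $y\in b+B$, and then for all closed $y\in b+B$ by semicontinuity. Lemma \ref{lem:geometry} gives $R^j\pi_*(Q\otimes\sI\otimes L)=0$. Also $R^{j+1}\pi_*Q=0$, as $\pi$ has relative dimension $j$. By \eqref{eq:adjoint} we get $R^j\pi_*(Q\otimes\Omega_0)=0$, contradicting the choice of $Q$.

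\eqref{theta:pluri} Let $\tau$ be the test ideal of $(A,D/m)$, and suppose that $\tau\neq\sO_A$. Since $\lfloor D/m\rfloor=0$, the pair is strongly $F$-regular away from the singular locus of $\Supp D$. So $\tau$ defines a subscheme of codimension at least $2$. Choose $q=p^s$ with $m\mid q-1$. The trace gives a surjection
\[
F^s_*\big(\tau\otimes\sO_A((1-q)D/m)\big)\twoheadrightarrow\tau.
\]
As $\sO_A((1-q)D/m)\cong L^{1-q}$, tensoring with $L$ yields a surjection $F^s_*(\tau\otimes L)\to\tau\otimes L$. Now Proposition \ref{prop:exists} for $\Omega_0=\tau\otimes L$ contradicts Lemma \ref{lem:geometry} for $\sI=\tau$. Hence $(A,D/m)$ is strongly $F$-regular. It is klt by \cite[Thm 3.3]{HW02}, and the bound on the multiplicity follows by blowing up $P$.
\end{proof}

\begin{thebibliography}{Mum70}

\bibitem[Bau25]{Bau25} J. Baudin, \emph{Generic vanishing theory in positive characteristic}, arXiv:2507.00771.

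\bibitem[EL97]{EL97} L. Ein and R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

\bibitem[GL87]{GL87} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[GL91]{GL91} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem[Hac04]{Hac04} C. D. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. \textbf{575} (2004), 173--187.

\bibitem[HK15]{HK15} C. D. Hacon and S. J. Kov\'acs, \emph{Generic vanishing fails for singular varieties and in characteristic $p>0$}, in: Recent advances in algebraic geometry, Cambridge Univ. Press, 2015; arXiv:1212.5105.

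\bibitem[HP16]{HP16} C. D. Hacon and Zs. Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math. \textbf{138} (2016), 963--998.

\bibitem[HP22]{HP22} C. D. Hacon and Zs. Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the geometry of theta divisors}, Boll. Unione Mat. Ital. \textbf{15} (2022). Numbering as in arXiv:2009.12041.

\bibitem[HW02]{HW02} N. Hara and K.-i. Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[Har77]{Har77} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Muk81]{Muk81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

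\bibitem[PP11]{PP11} G. Pareschi and M. Popa, \emph{GV-sheaves, Fourier--Mukai transform, and generic vanishing}, Amer. J. Math. \textbf{133} (2011), 235--271.

\bibitem[PR04]{PR04} R. Pink and D. Roessler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin--Mumford conjecture}, J. Algebraic Geom. \textbf{13} (2004), 771--798.

\bibitem[ST12]{ST12} K. Schwede and K. Tucker, \emph{A survey of test ideals}, in: Progress in commutative algebra 2, de Gruyter, 2012, 39--99.

\bibitem[Wat16]{Wat16} A. M. Watson, \emph{Irreducible theta divisors of PPAV's are strongly F-regular}, arXiv:1605.09657.

\bibitem[WZ14]{WZ14} A. M. Watson and Y. Zhang, \emph{On the generic vanishing theorem of Cartier modules}, arXiv:1404.2669.

\bibitem[Wei94]{Wei94} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge Univ. Press, 1994.

\end{thebibliography}

\end{document}
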